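\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{ingredient}{Ingredient}
\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}

\title{Halphen 3-folds and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the degree zero boundary of the classification of Fano
3-folds: rationally connected terminal 3-folds with $-K$ nef, $K^3=0$
and $-Kc_2>0$. Riemann--Roch allows 33 baskets. We realise 29 of them by
one construction, indexed by Dynkin diagrams, including all those with
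$\chi(-K)\ne1$. The diagram $E_8$ gives a 3-fold of Picard number~2 whose
anticanonical ring is a polynomial ring on generators of degrees 6, 10
and~15.
\end{abstract}

\section{Introduction}

All varieties are complex and projective unless we say otherwise. For a
Weil divisor $L$ on $X$ we put $R(X,L)=\bigoplus_{n\ge0}H^0(X,nL)$.

\begin{definition}
A {\em 3-fold of degree zero} is a rationally connected 3-fold $X$ with
terminal singularities such that $-K_X$ is nef, $K_X^3=0$ and
$-K_Xc_2(X)>0$. It is a {\em Halphen 3-fold} if some multiple of $-K_X$
defines a morphism onto a surface.
\end{definition}

The graded ring approach to Fano 3-folds starts from lists of numerical
candidates, such as the 1492 series of index~2 found by Brown and Suzuki
\cite{BS}. Its main difficulty is to decide which candidates exist. The
candidates are related by projections, which lower $-K^3$, and a
projection that reaches $K^3=0$ with $-K$ still nef leads to the 3-folds
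just defined. Iwai, Jiang and Liu \cite{IJL} listed the numerical
candidates in degree zero. They also described the 3-folds with $-K$ nef
that are not rationally connected, and identified the non-Gorenstein
rationally connected case as the main difficulty. Here we settle the
existence problem for all but four of their candidates with $-Kc_2>0$.

Write $\frac1r$ for the quotient singularity $\frac1r(1,-1,1)$, and set
\[
\begin{array}{lll}
\cB_1=\emptyset, &
\cB_2=\{4\times\frac12\}, &
\cB_3=\{3\times\frac13\},\\[3pt]
\cB_4=\{\frac12,\ 2\times\frac14\},\quad &
\cB_5=\{\frac15,\ \frac15(1,-1,2)\},\quad &
\cB_6=\{\frac12,\ \frac13,\ \frac16\}.
\end{array}
\]
Call $(k,l,m)$ a {\em Dynkin triple} if $1\le k\le l\le m\le6$ and
$\frac1k+\frac1l+\frac1m>1$. There are 29 of them. They are the arm lengths
of Dynkin diagrams: 21 have $k=1$ and type $A$, and the others have types
$D_4,\dots,D_8$, $E_6$, $E_7$, $E_8$. Let $\cB_{k,l,m}$ be the disjoint
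union of $\cB_k$, $\cB_l$ and $\cB_m$.

\begin{thm}
\label{thm!main}
For every Dynkin triple there is a Halphen 3-fold $X$ with basket
$\cB_{k,l,m}$ such that $R(X,-K_X)$ is a polynomial ring in three
variables. Their degrees are the weights $a,b,c$ in
Table~\ref{tab!weights}, taken with $f=1$.

At most four other baskets occur on 3-folds of degree zero, and each of
them has $\chi(-K_X)=1$.
\end{thm}

The eight examples of types $D$ and $E$ have $|{-}K_X|=\emptyset$, and the
three of type $E$ also have $|{-}2K_X|=\emptyset$. When $-K_X$ is nef and
big, Chen and Chen \cite{CC} show that $|{-}4K_X|$ or $|{-}5K_X|$ is
nonempty and that $|{-}8K_X|$ moves. Both statements fail in degree zero:

\begin{thm}
\label{thm!nonvan}
If $X$ has degree zero and $K_X^2\not\equiv0$, then $H^0(X,-6K_X)\ne0$.
This is optimal. There is a Halphen 3-fold of Picard number~2, with only
quotient singularities, for which $h^0(-nK_X)=0$ when $1\le n\le5$ and
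$h^0(-nK_X)\le1$ when $n<30$.
\end{thm}

The construction also works in index 2:

\begin{thm}
\label{thm!index2}
Let $X$ have degree zero and $-K_X\sim2A$ for a Weil divisor $A$. Then
either its basket is $\cB_{1,l,m}$ with $l,m\in\{1,3,5\}$, or it consists
of three points of index~7. Each of the six baskets $\cB_{1,l,m}$ occurs on
a Halphen 3-fold with $-K_X\sim2A$ and $R(X,A)$ a polynomial ring on
generators of degrees $2,l,m$.
\end{thm}

Two limitations should be stated. First, we do not decide whether the four
remaining baskets occur. Second, these results fall short of the existence
problem in positive degree. In particular they do not determine which
series of \cite{BS} occur, or which of the 23 baskets that \cite{CC}
allows when $-K_X$ is nef and big and $h^0(-2K_X)=0$.

The restrictions on baskets in these theorems are read off from
\cite{IJL}; what is new is the construction. It rests on Halphen's idea of
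blowing up points of an elliptic curve so that its normal bundle becomes
torsion \cite{H}. Weighted blowups of compound Du Val points like those we
use are familiar from \cite{Mar} and \cite{Kk}. Some of the baskets have
earlier realisations. Smooth 3-folds with $-K$ nef are studied in
\cite{BP} and \cite{X}. Several baskets of type $A$ appear on the elliptic
fibrations obtained by Kawamata blowups of Fano hypersurfaces \cite{CP},
\cite{Ry}, and the Kawamata blowup of the index 5 point of
$X_{12,14}\subset\PP(2,3,4,5,6,7)$ from \cite{IF} has the basket of type
$D_5$.

Section~\ref{sec!examples} describes the $E_8$ example and the examples of
index~2. Section~\ref{sec!series} collects the numerical ingredients and
reduces the three theorems to one existence statement, which is proved in
section~\ref{sec!lists}.

\section{Examples}
\label{sec!examples}

The claims in this section are special cases of Theorem~\ref{thm!constr}
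below. Let $C=(u=0)\subset\PP(1,2,3)$ be a nonsingular elliptic curve,
where
\[
u=z^2-y^3-\alpha x^4y-\beta x^6 .
\]
Choose a point $P\in C$ of order 30, and a local function $\tau$ at $P$
that restricts to a parameter on $C$. Give $\tau,u$ the weights $1,6$. The
torsion condition provides a pencil of forms of degree 30 that vanish to
weight 30 at $P$, one of which is $u^5$. For a general member $\phi$,
consider
\[
V=\bigl(w^2+v^3=\phi(x,y,z)\bigr)\subset\PP(1,2,3,10,15).
\]
This is a Fano 3-fold with $-K_V^3=1/30$. It has the quotient points
$3\times\frac12$, $2\times\frac13$ and $\frac15(1,-1,2)$, and a $cE_8$ point
at $P$.

Blow up $P$ with weights $(1,6,10,15)$ on $(\tau,u,v,w)$. The discrepancy is
$1+6+10+15-30-1=1$. The exceptional divisor $E$ has $E^3=1/30$, and it
carries three more quotient points $\frac12$, $\frac13$, $\frac15$. So the
blowup $X$ has $K_X^3=0$ and basket $\cB_{2,3,5}$. Each of $u,v,w$ vanishes
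along $E$ to an order equal to its degree, and therefore lies in
$R(X,-K_X)$. They define a genus one fibration
\[
X\longrightarrow\PP(6,10,15).
\]
This is the 3-fold of Theorem~\ref{thm!nonvan}.

\paragraph{Examples of index 2}
The simplest case is the blowup of a suitable point of the del Pezzo 3-fold
$V_6\subset\PP(1,1,1,2,3)$, fibred over $\PP(1,1,2)$. The other five
examples of Theorem~\ref{thm!index2} are weighted blowups of special
members of the families
\[
V_{6,\,l+m}\subset\PP(1,2,2,3,l,m),\qquad
(l,m)=(1,3),\ (1,5),\ (3,3),\ (3,5),\ (5,5),
\]
all of which belong to the codimension 2 list of \cite{BS}. The weights
$(1,2,l,m)$ have discrepancy 2, so the canonical class remains divisible
by~2.

\section{Riemann--Roch in degree zero}
\label{sec!series}

\subsection{The possible baskets}

\begin{notn}
We write $\frac1r(1,-1,h)$ for a typical point of the basket $\cB$ of a
terminal 3-fold, and $\overline{j}$ for the least nonnegative residue of
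$j$ modulo $r$.
\end{notn}

A 3-fold of degree zero has $\chi(\Oh_X)=1$, so Reid's formula
\cite[10.3]{YPG} reads as follows.

\begin{ingredient}[Riemann--Roch]
\label{ing!RR}
For $n\ge0$,
\[
\chi(-nK_X)=2n+1-\sum_{\cB}\sum_{j=1}^n
\frac{\overline{jh}\,(r-\overline{jh})}{2r},
\qquad
-K_Xc_2(X)=24-\sum_{\cB}\Bigl(r-\frac1r\Bigr).
\]
In particular $\chi(-nK_X)/n$ tends to $-K_Xc_2(X)/12$. These formulas do
not use the positivity of $-K_Xc_2(X)$.
\end{ingredient}

One checks directly that the sum of
$\overline{jh}(r-\overline{jh})/2r$ over $\cB_m$ is 0 if $m$ divides $j$,
and 1 otherwise. This gives:

\begin{ingredient}[Dynkin baskets]
\label{ing!dynkin}
If $\cB=\cB_{k,l,m}$, then
\[
\chi(-nK_X)=1-n+\lfloor n/k\rfloor+\lfloor n/l\rfloor+\lfloor n/m\rfloor,
\qquad
-K_Xc_2(X)=12\Bigl(\frac1k+\frac1l+\frac1m-1\Bigr).
\]
\end{ingredient}

The first expression is the Euler characteristic of the $n$th anticanonical
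bundle of $\PP^1$ with orbifold points of orders $k,l,m$. Summing it gives
the classical identity
\begin{equation}
\label{eq!klein}
\sum_{n\ge0}\chi(-nK_X)\,t^n=\frac{1-t^d}{(1-t^a)(1-t^b)(1-t^c)},
\end{equation}
where $a,b,c,d$ are given by Table~\ref{tab!weights} with $f=1$.

\begin{table}[ht]
\[
\begin{array}{cccl}
(k,l,m) & (a,b,c) & d & G_0(u,v,w)\\
\hline\hline
(1,l,m) & (f,l,m) & l+m & vw+u^{d/f}\\
(2,2,m) & (2,m,m+1) & 2m+2 & w^2+uv^2+u^{m+1}\\
(2,3,3) & (3,4,6) & 12 & w^2+v^3+u^4\\
(2,3,4) & (4,6,9) & 18 & w^2+v^3+u^3v\\
(2,3,5) & (6,10,15) & 30 & w^2+v^3+u^5\\
\hline
\end{array}
\]
\caption{Weights of $u,v,w$, with $f=a+b+c-d$. We take $f=1$, except that
$f=2$ is also allowed in the first row when $l$ and $m$ are odd.
\label{tab!weights}}
\end{table}

Iwai, Jiang and Liu \cite[Theorem 4.1(2)]{IJL} list by computer the
possible collections of indices in a nonempty basket when $-K_X$ is nef
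and not big and $\chi(\Oh_X)=1$. Of their 40 entries, 32 have
$-K_Xc_2(X)>0$. In each of these, the integrality of $\chi(-K_X)$
determines the basket from its indices. Comparing with the 28 nonempty
baskets $\cB_{k,l,m}$ leaves their entries 5, 8, 17 and 7:

\begin{ingredient}[The list]
\label{ing!list}
The basket of a 3-fold of degree zero is either $\cB_{k,l,m}$ for a Dynkin
triple, or one of four baskets with indices
\[
\{7,7,7\},\quad\{2,4,8,8\},\quad\{2,2,2,6,6,6\},\quad\{2,2,10,10\}.
\]
These four have $\chi(-K_X)=1$, and $-K_Xc_2(X)=24/7$, $3$, $2$, $6/5$
respectively.
\end{ingredient}

Within this list the function $n\mapsto\chi(-nK_X)$ determines the basket.
Indeed, distinct Dynkin triples give distinct functions in
Ingredient~\ref{ing!dynkin}, and a Dynkin basket with $\chi(-K_X)=1$ has
$k=1$ and so $-K_Xc_2(X)\ge4$.

\subsection{Proofs of Theorems~\ref{thm!main}--\ref{thm!index2}}

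We use the following result, proved in section~\ref{sec!lists}.

\begin{thm}
\label{thm!constr}
For each choice of $a,b,c,d,f$ in Table~\ref{tab!weights} there are a
rationally connected terminal 3-fold $X$ and a semiample Weil divisor $L$
with $-K_X\sim fL$, such that $R(X,L)=\C[u,v,w]$ is a polynomial ring with
weights $a,b,c$, and
\[
\sum_{n\ge0}\chi(X,nL)\,t^n=\frac{1-t^d}{(1-t^a)(1-t^b)(1-t^c)}.
\]
If $(a,b,c)=(6,10,15)$, then $X$ has only quotient singularities and has
Picard number~2.
\end{thm}

\paragraph{Identifying the basket}
Take $f=1$ in Theorem~\ref{thm!constr}. Then $-K_X$ is semiample of Iitaka
dimension~2, so $K_X^3=0$. By \eqref{eq!klein}, the numbers $\chi(-nK_X)$
are those of Ingredient~\ref{ing!dynkin}. They grow linearly, so
$-K_Xc_2(X)>0$ and $X$ is a Halphen 3-fold. By the remark after
Ingredient~\ref{ing!list}, its basket is $\cB_{k,l,m}$. Together with
Ingredient~\ref{ing!list}, this proves Theorem~\ref{thm!main}.

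\paragraph{Nonvanishing}
Suppose that $X$ has degree zero and $K_X^2\not\equiv0$. Put
$D=-(n+1)K_X$ with $n\ge0$, and let $H$ be a general very ample surface.
Then $D+H$ is ample and $D|_H$ is nef and big. Kawamata--Viehweg vanishing,
applied to
\[
0\to\Oh_X(K_X+D)\to\Oh_X(K_X+D+H)\to\Oh_H(K_H+D)\to0,
\]
gives $H^2(X,-nK_X)=0$. Hence $h^0(-nK_X)\ge\chi(-nK_X)$. Every Dynkin
basket has $\chi(-6K_X)\ge1$, and the other four baskets have
$\chi(-K_X)=1$. So $H^0(X,-6K_X)\ne0$. The rest of
Theorem~\ref{thm!nonvan} is the case $(6,10,15)$ of
Theorem~\ref{thm!constr}.

\paragraph{Index 2}
Near a terminal point every $\Q$-Cartier Weil divisor is linearly
equivalent to a multiple of $K_X$ \cite[Corollary 5.2]{Ka}. So
$-K_X\sim2A$ forces all indices to be odd, and Ingredient~\ref{ing!list}
leaves the seven baskets stated in Theorem~\ref{thm!index2}.

Conversely, take $f=2$ and $A=L$ in Theorem~\ref{thm!constr}. Its series
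is
\[
\frac1{1-t^2}\Bigl(\frac1{1-t^l}+\frac1{1-t^m}-1\Bigr).
\]
As $l$ and $m$ are odd, the coefficient of $t^{2n}$ is
$\chi(-nK_X)=1+\lfloor n/l\rfloor+\lfloor n/m\rfloor$. As before, $X$ is a
Halphen 3-fold with basket $\cB_{1,l,m}$. This proves
Theorem~\ref{thm!index2}.

\section{Constructing Halphen 3-folds}
\label{sec!lists}

It remains to prove Theorem~\ref{thm!constr}. We build a 4-fold $W$ fibred
over $\PP(a,b,c,d)$, and obtain $X$ as the preimage of a general
hypersurface of degree~$d$.

Weighted projective spaces, their subvarieties and weighted blowups are
treated as Deligne--Mumford stacks. Thus $\Oh(1)$ is a line bundle, the
exceptional divisor is Cartier, and `smooth' means quasismooth. We pass to
coarse spaces at the end.

\subsection{A fibred 4-fold}

\paragraph{The weights}
We need three properties of Table~\ref{tab!weights}.
\begin{enumerate}
\item[(i)] Either one of $a,b,c$ equals 6, or else $a\le2$ and $b,c\le5$.
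\item[(ii)] The monomials of degree $d$ in $u,v,w$ vanish simultaneously
only at the coordinate points of variables $\xi$ whose weight does not
divide $d$. Such a variable has weight at most 6, and there is a monomial
$\xi^j\eta$ of degree $d$, where $\eta$ is another of $u,v,w$.
\item[(iii)] Suppose that $r>1$ divides one of $a,b,c$. Then either
$(a,b,c)$ is congruent modulo $r$ to a permutation of $(0,d,f)$ and
$\hcf(r,f)=1$, or $r$ divides $d$ and exactly one of $a,b,c$.
\end{enumerate}
Properties (i) and (ii) are visible from the weights and the monomials of
$G_0$. For (iii), if $r\nmid d$ then (ii) gives a second weight congruent
to $d$. The same holds trivially if $r$ divides $d$ and two of the weights.
In both cases the third weight is congruent to $f$, since $a+b+c=d+f$.
Finally, if $f=2$ and $r$ is even, then $r=2$ and we are in the second
alternative.

\paragraph{The blowup}
Let $x,y,z,u,v,w$ be coordinates on $\PP(1,2,3,a,b,c)$. Fix a form
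$F_0=z^2-y^3-\alpha x^4y-\beta x^6$ defining a nonsingular elliptic curve,
with origin $O$ at $x=0$. Let $F_1$ be a general form of degree 6 in the
ideal $(u,v,w)$, and set
\[
F=F_0+F_1,\qquad T=(F=0),\qquad C=T\cap(u=v=w=0).
\]
Then $C$ is the given elliptic curve, $\Oh_C(1)=\Oh_C(O)$, and $T$ is
smooth along $C$. By adjunction $-K_T=\Oh(a+b+c)$.

Choose $P\in C$ of order exactly $d$. Since $d\ge2$, we may set $x=1$ near
$P$. Choose a local function $\tau$ such that $\tau,u,v,w$ are coordinates
on $T$ at $P$. Let $\pi\colon W\to T$ be the blowup with weights
$(1,a,b,c)$, with exceptional divisor $E=\PP(1,a,b,c)$, and put
\[
L=\pi^*\Oh(1)-E .
\]
The discrepancy of $E$ is $a+b+c$, so
\begin{equation}
\label{eq!KW}
-K_W=(a+b+c)L .
\end{equation}
The variables $u,v,w$ give sections of $aL,bL,cL$. They form a regular
sequence cutting out the birational transform of $C$, which we identify
with $C$. The line bundle $L|_C=\Oh_C(O-P)$ has order $d$.

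\begin{lem}
\label{lem!ring}
There is a section $s\in H^0(W,dL)$ that vanishes nowhere on $C$, and
$R(W,L)$ is the polynomial ring $\C[u,v,w,s]$. Moreover $\chi(W,nL)=0$ for
$-(a+b+c)<n<0$, and
\[
\sum_{n\ge0}\chi(W,nL)\,t^n=\frac1{(1-t^a)(1-t^b)(1-t^c)} .
\]
\end{lem}

\noindent{\em Proof.}
Consider the chain
\[
W_4=W\ \supset\ W_3=(u=0)\ \supset\ W_2=(u=v=0)\ \supset\ W_1=C .
\]
Put $e_4=a$, $e_3=b$, $e_2=c$. For $j\ge2$ there are exact sequences
\begin{equation}
\label{eq!seq}
0\to\Oh_{W_j}((n-e_j)L)\to\Oh_{W_j}(nL)\to\Oh_{W_{j-1}}(nL)\to0 .
\end{equation}
Here $W_j$ is the weighted blowup of a smooth point of a sextic
hypersurface $T_j$ of dimension $j$, with weights $1,e_2,\dots,e_j$. On the
exceptional divisor, $\Oh(-i)$ has no cohomology for
$0<i\le e_2+\dots+e_j$. Hence $R\pi_*\Oh_{W_j}(iE)=\Oh_{T_j}$ for these $i$
and for $i=0$, and so
\begin{equation}
\label{eq!low}
H^*(W_j,nL)=H^*(T_j,\Oh(n))\qquad\text{for }-(e_2+\dots+e_j)\le n\le0 .
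\end{equation}
In this range $H^1$ vanishes, and $H^0$ vanishes unless $n=0$.

For $0<n<d$, the bundle $nL|_C$ is nontrivial of degree zero, so
$H^1(C,nL)=0$. Induction on $j$ and $n$ in \eqref{eq!seq} now gives
$H^1(W_j,nL)=0$ for $j\ge2$ and $-e_j\le n<d$. Therefore each restriction
$H^0(W_j,dL)\to H^0(W_{j-1},dL)$ is onto, and a trivialising section of
$dL|_C$ lifts to a section $s$ on $W$.

We have $R(C,L)=\C[s]$, so \eqref{eq!seq} shows inductively that $u,v,w,s$
generate $R(W,L)$. They have no common zero. As $L|_E=\Oh(1)$ is ample,
they define a finite morphism from the 3-fold $E$ to $\PP(a,b,c,d)$. Thus
they are algebraically independent.

By \eqref{eq!low}, $\chi(W,nL)$ is 1 for $n=0$ and is 0 for
$-(a+b+c)<n<0$. It follows from \eqref{eq!seq} that, for $n>0$, the
coefficient of $t^n$ in
\[
(1-t^a)(1-t^b)(1-t^c)\sum_{i\ge0}\chi(W,iL)\,t^i
\]
equals $\chi(C,nL)=0$.\QED

\medskip
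We obtain a morphism $g\colon W\to\PP(a,b,c,d)$. All its fibres have
dimension~1. Indeed, a fibre meets the Cartier divisor $E$ in a finite set,
so a component of dimension at least 2 would miss $E$. On such a component
$L=\pi^*\Oh(1)$ would be ample, which is absurd.

\subsection{The singularities}

For $\xi\in\{u,v,w\}$, let $S_\xi\subset T$ be the surface on which the
other two of these variables vanish.

\begin{lem}
\label{lem!T}
If $\xi$ has weight at most 6, then $S_\xi$ is smooth, and so $T$ is smooth
along $S_\xi$. The singular locus of $T$ is finite.
\end{lem}

\noindent{\em Proof.}
If one of $u,v,w$ has weight 6, then it occurs linearly in $F$ and $T$ is
smooth. Otherwise all three weights are at most 5, by (i). By Bertini's
theorem, a singular point of $T$ is then a common zero of $F_0$ and of all
the sextic monomials in the ideal $(u,v,w)$. It is not on $C$, so one of
$u,v,w$ is nonzero there. Multiplying that variable by a power of $x$ shows
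that $x=0$. Taking pure powers shows that those of $u,v,w$ with weight at
most 3 vanish. At such a point $\partial F/\partial z=2z$, so $z=0$, and
then $y=0$. Thus the singular locus lies in the coordinate subspace
belonging to the variables of weight 4 or~5. By (i), this is at most a line.

The same argument applies to $S_\xi$. It is smooth except possibly at the
coordinate point of $\xi$, when $\xi$ has weight 4 or 5. There the monomial
$\xi y$ or $\xi x$ in $F$ makes it smooth. In particular $T$ is smooth at
the coordinate points of the line above, so its singular locus is finite.
\QED

\medskip
It follows that $W$ is normal. Since $g$ induces the morphism to
$\Proj R(W,L)$ on coarse spaces, its fibres are connected. Let
\[
X=\bigl(s=G(u,v,w)\bigr)\in|dL|
\]
be a general member. It is the preimage of a copy of $\PP(a,b,c)$, so it
is connected. By \eqref{eq!KW} and adjunction, $-K_X=fL|_X$.

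\begin{lem}
\label{lem!terminal}
The stack $X$ has only finitely many points with nontrivial stabiliser, and
its coarse space has terminal singularities.
\end{lem}

\noindent{\em Proof.}
By (ii), the base locus $Z$ of $|dL|$ consists of the fibres of $g$ over
the coordinate points of those $\xi$ whose weight does not divide $d$. So
$\dim Z\le1$. The fibre belonging to $\xi$ lies on the birational transform
of $S_\xi$, which is smooth by Lemma~\ref{lem!T}. That surface is cut out
by $\eta$ and the third variable, and $\xi\ne0$ on the fibre. Hence both
$W$ and the member $(\xi^j\eta=0)$ of $|dL|$ are smooth along the fibre.

Consequently the general member $X$ misses the singular points of $W$ and
is smooth away from $Z$. It is also smooth at any finite set of points of
$Z$ chosen in advance. In particular its singularities are isolated.

Let $Q$ be a smooth point of $X$ with stabiliser $\mu_r$, where $r>1$. This
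group acts faithfully on the fibre of $L$, and we measure weights so that
sections of $nL$ have weight $n$. The sections $u,v,w$ have no common zero
on $X$, so $r$ divides one of $a,b,c$. By the Euler and conormal sequences,
the weights of local coordinates at $Q$ form the following formal sum of
multisets of residues modulo $r$:
\[
\begin{array}{ll}
\{1,2,3\}-\{6\}+\{a,b,c\}-\{0,d\} & \text{if }Q\notin E,\\[2pt]
\{1,-1\}+\{a,b,c\}-\{0,d\} & \text{if }Q\in E.
\end{array}
\]
In the second alternative of (iii), the residue 0 would have negative
multiplicity, which is impossible. So the first alternative holds, and
$\{a,b,c\}-\{0,d\}=\{f\}$ with $f$ prime to $r$.

If $Q\in E$, the point has type $\frac1r(1,-1,f)$. If $Q\notin E$, then 6
must be congruent to one of $1,2,3$, so $r\le5$. The type is then
$\frac1r(1,-1,f)$ for $r=2,3,4$, and $\frac15(2,-2,f)$ for $r=5$. All of
these are isolated terminal quotient singularities.

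As $X$ is smooth at a general point of each component of $Z$, no such
component has nontrivial generic stabiliser. Thus only finitely many points
of $Z$ have nontrivial stabiliser, and the general $X$ is smooth at all of
them. Any singular point of the stack $X$ therefore lies in the open set
where $W$ is a smooth variety.

On that open set we apply Koll\'ar's Bertini theorem
\cite[Theorem 4.4]{Ko}: if a linear system on a smooth variety has, at each
base point, a member that is smooth there, then its general member has only
$cA$ singularities. Isolated $cA$ points of a 3-fold are terminal
\cite{YPG}.\QED

\subsection{End of the proof of Theorem~\ref{thm!constr}}

From now on $X$ denotes the coarse space. It is normal and connected, $L$
is a semiample Weil divisor on it, and $-K_X\sim fL$.

\paragraph{The graded ring and the series}
The sections $u,v,w$ define a surjection $X\to\PP(a,b,c)$ with connected
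fibres. So $R(X,L)$ is a domain, finite over $\C[u,v,w]$, and the two rings
have the same fractions of degree zero. Since $\hcf(a,b,c)=1$, they have the
same field of fractions, and hence they are equal. The series in
Theorem~\ref{thm!constr} follows from Lemma~\ref{lem!ring}, because
$\chi(X,nL)=\chi(W,nL)-\chi(W,(n-d)L)$ and $d<a+b+c$.

\paragraph{Rational connectedness}
The image $V=\pi(X)$ is a complete intersection of degrees 6 and $d$ in
$\PP(1,2,3,a,b,c)$. It has isolated singularities, so it is normal, and
$-K_V=\Oh(f)$. Moreover $K_X=\pi^*K_V+fE|_X$. As $X$ is terminal, $V$ is a
terminal 3-fold with $-K_V$ ample. Such a variety is rationally connected
\cite{Z}, and so is $X$. Table~\ref{tab!DE} lists the 3-folds $V$ in types
$D$ and $E$.

\paragraph{The Picard number in type $E_8$}
Let $(a,b,c)=(6,10,15)$. Then $T\cong\PP(1,2,3,10,15)$, so $W$ has only
quotient singularities and $b_2(W)=2$. The system $|30L|$ is free, so $X$
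has only quotient singularities too.

Put $U=W\setminus X$, taking coarse spaces. It is proper over the
contractible affine 3-fold $B=\C^3/\mu_{30}$, with fibres of dimension 1
and irreducible general fibre. By Artin's vanishing theorem, a
constructible sheaf on $B$ has no cohomology in degrees above the dimension
of its support. The Leray spectral sequence therefore gives
\[
H^6(U,\Q)=0,\qquad H^5(U,\Q)=H^3(B,R^2g_*\Q).
\]
An ample class defines a map $\Q_B\to R^2g_*\Q$ whose kernel and cokernel
are supported in dimension at most 2. As $H^3(B,\Q)=0$, this gives
$H^5(U,\Q)=0$. By Poincar\'e duality $H^2_c(U,\Q)=H^3_c(U,\Q)=0$. Hence
$H^2(W,\Q)\to H^2(X,\Q)$ is an isomorphism, and $X$ has Picard number~2.
\QED

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cllcc}
\text{Type} & \text{Fano 3-fold }V & \text{Basket of }X &
\text{Base} & -Kc_2\\
\hline\hline
D_4 & V_{6,6}\subset\PP(1,2,2,2,3,3) & 12\times\frac12 & \PP(2,2,3) & 6\\
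D_5 & V_{6,8}\subset\PP(1,2,2,3,3,4) & 8\times\frac12,\ 3\times\frac13 &
 \PP(2,3,4) & 4\\
D_6 & V_{6,10}\subset\PP(1,2,2,3,4,5) & 9\times\frac12,\ 2\times\frac14 &
 \PP(2,4,5) & 3\\
D_7 & V_{12}\subset\PP(1,2,2,3,5) & 8\times\frac12,\ \cB_5 &
 \PP(2,5,6) & 12/5\\
D_8 & V_{14}\subset\PP(1,2,2,3,7) & 9\times\frac12,\ \frac13,\ \frac16 &
 \PP(2,6,7) & 2\\
\hline
E_6 & V_{12}\subset\PP(1,2,3,3,4) & 4\times\frac12,\ 6\times\frac13 &
 \PP(3,4,6) & 2\\
E_7 & V_{18}\subset\PP(1,2,3,4,9) &
 5\times\frac12,\ 3\times\frac13,\ 2\times\frac14 & \PP(4,6,9) & 1\\
E_8 & V_{30}\subset\PP(1,2,3,10,15) &
 4\times\frac12,\ 3\times\frac13,\ \cB_5 & \PP(6,10,15) & 2/5\\
\hline
\end{array}
\]
\caption{Halphen 3-folds with empty anticanonical system\label{tab!DE}}
\end{table}

\end{document}
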